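\documentclass[10pt,a4paper,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\Om}{\varOmega}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title{A short proof of the conservative pasting lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The conservative pasting lemma for vector fields is deduced from the
properties of a single mollifier. The pasted field is given by an explicit
formula, which yields both the linear bound on the perturbation and the
smoothness in the transition region. All classes from $C^1$ to $C^\infty$,
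H\"older classes among them, are treated together, with no reduction to cubes
and no iteration. The same mollifier smooths a divergence-free vector field
inside an arbitrary open set and leaves it unchanged elsewhere.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Pasting in continuous time}

Perturbations of a volume preserving flow are usually designed on a small
part of the manifold. This raises the question:

\smallskip
\emph{Can a divergence-free perturbation, given near a compact set, be cut off
without creating divergence and at a cost proportional to its size?}
\smallskip

Let $X$ be divergence-free on a closed connected manifold $M$, and let $Y$ be
divergence-free on an open neighbourhood $U$ of a compact set $K$. Multiplying
$Y-X$ by a cut-off function $\xi$ gives a field $w$ with sources and sinks in
$U\setminus K$. Their total strength is zero, but they need not balance within
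each component of $U\setminus K$, and the pasting may then be impossible
\cite[Examples 1 and 2]{TE}. The main theorem of Teixeira's paper \cite{TE}
says that there is no difficulty when there is only one component.

\medskip
\noindent(Conservative pasting lemma). \emph{If $U\setminus K$ is connected,
some divergence-free field $Z$ equals $Y$ near $K$, equals $X$ near $U^c$, and
satisfies $\|Z-X\|_{C^r}\le C\|Y-X\|_{C^r;U}$. It is as regular as $X$ and
$Y$, and is $C^\infty$ wherever it differs from both.}
\medskip

The proof in \cite{TE} has four stages. A connected hypersurface around $K$ is
built by surgery. In a collar of it, the equation $\dv u=\dv w$ is solved with
$C^r$ bounds by Moser's reduction to cubes \cite{MO}, \cite[Section 9.3]{CDK}.
Smooth divergence-free fields are shown to be dense. Lastly, infinitely many
smooth approximations are glued along a sequence of annuli, with a new
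divergence equation on each overlap.

We replace these stages by one idea: \emph{paste roughly, then mollify}. Join
each source or sink of $w$ to a base point by a path in the transition region
$\Om$, and let the excess flux run along that path. The result has no
divergence, although it is a priori only a vector valued measure. Now apply a
mollifier $R_\epsilon$ that respects the condition of zero divergence, has a
smooth kernel in $\Om$, and changes nothing outside $\Om$. This leads to
\begin{equation}\label{eq:intro}
Z=R_\epsilon X+R_1w+v,
\end{equation}
where $v$ is the mollified superposition of the paths. Three features keep the
proof short:

\begin{enumerate}
\item Only the mollified divergence has to be cancelled, so the paths need not
even depend continuously on their endpoints. Every derivative of $v$ falls on
a fixed smooth kernel.
\item Each term of \eqref{eq:intro} is smooth in $\Om$, so no separate
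smoothing stage follows the pasting.
\item The shape of $\Om$ plays no role. Any connected open set will do.
\end{enumerate}

We obtain the three versions of the lemma stated in \cite[Theorems 1--3]{TE},
without using any result of that paper. The mollifier also gives localized
smoothing on arbitrary open sets (Theorem~\ref{th3}), which is left as a
conjecture in \cite[Footnote 3]{TE}. The results of \cite{TE} on
diffeomorphisms are not considered here.

\subsection{Earlier work}

Conservative pasting goes back to Arbieto and Matheus \cite{AM}, whose
statements were corrected in \cite{TE}. Gluing of divergence-free fields by
weighted elliptic estimates is due to Delay \cite{DE}. One can also replace
the cubes of \cite{TE} by Bogovski\u{\i}'s operator \cite{BO,CM}, but one must
then still pass from local to global solutions and carry out the smoothing
separately. Both ingredients of our argument have classical sources.

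\smallskip
(i) Regularizing a current by averaging over diffeomorphisms that fix the
complement of an open set is de Rham's method \cite[\S15]{DR}, and
Theorem~\ref{th3} should be regarded as an application of it. Mollifiers of
variable radius go back to Burenkov (see \cite{HPR}). Licht \cite{LI} uses
localized ones, commuting with the exterior derivative, in charts. The global
family of maps \eqref{eq:f} is borrowed from the proof of the transversality
extension theorem \cite[Chapter 2, \S3]{GP}.

\smallskip
(ii) Cancelling divergence by superposing curves is the idea behind
Bogovski\u{\i}'s formula. It was developed by Acosta, Dur\'an and Muschietti
\cite{ADM} and by Isett, Mao, Oh and Tao \cite{IMOT}. These works construct
right inverses of the divergence, whose kernels are singular on the diagonal.

\smallskip
Our contribution is to apply one and the same mollifier to the cut-off field
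and to the curves. No right inverse of the divergence is then needed, and the
smoothing comes with the pasting.

\section{Conservative pasting and localized smoothing of vector fields}

\noindent\textbf{Convention.} $M$ is a closed connected oriented $C^\infty$
manifold of dimension $n\ge2$, and $\mu$ is the measure defined by a
$C^\infty$ volume form $\omega$. For $U\subset M$ open, $\X^{s,\beta}_\mu(U)$
denotes the divergence-free vector fields on $U$ that are locally of class
$C^{s,\beta}$, where $C^{s,0}=C^s$ and $C^{\infty,\beta}=C^\infty$. Norms are
taken in a fixed atlas (Section~\ref{s:norms}). The exponents always satisfy
\[
r\in\mathbb Z^+,\quad s\in\mathbb Z^+\cup\{\infty\},\quad r\le s,\quad
\alpha,\beta\in[0,1],\quad r+\alpha\le s+\beta .
\]
We call them \emph{critical} if $r=s$ and $0<\alpha=\beta$.

\begin{thm}[Conservative pasting]\label{th1}
Let $K\subset U\subsetneq M$, with $K$ compact, $U$ open and $U\setminus K$
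connected. There are an open set $V$, depending only on $K$ and $U$, with
$K\subset V\subset U$, and constants $C=C(r,K,U)>1$ with the following
property. For all $X\in\X^{s,\beta}_\mu(M)$ and $Y\in\X^{s,\beta}_\mu(U)$, some
$Z\in\X^{s,\beta}_\mu(M)$ satisfies:
\begin{enumerate}
\item $Z=Y$ in $V$;
\item $Z=X$ near $U^c$;
\item $\|Z-X\|_{C^{r,\alpha}}\le C\|Y-X\|_{C^{r,\alpha};U}$;
\item if the exponents are not critical, $Z$ is $C^\infty$ near each point at
which it agrees neither with $X$ nor with $Y$.
\end{enumerate}
\end{thm}

This is \cite[Theorem 1]{TE} when $\alpha=\beta=0$, and \cite[Theorem 3]{TE}
in general. We deduce it from a version in which the transition region is
prescribed.

\begin{thm}[Pasting across a given region]\label{th2}
Let $Q,S\subset M$ be disjoint nonempty compact sets such that
$\Om=(Q\cup S)^c$ is connected. There are constants $C=C(r,Q,S)>1$ with the
following property. For every open $U\supset S^c$ and all
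$X\in\X^{s,\beta}_\mu(M)$ and $Y\in\X^{s,\beta}_\mu(U)$, some
$Z\in\X^{s,\beta}_\mu(M)$ satisfies:
\begin{enumerate}
\item $Z=Y$ in $Q$;
\item $Z=X$ in $S$;
\item $\|Z-X\|_{C^{r,\alpha}}\le C\|Y-X\|_{C^{r,\alpha};U}$;
\item if the exponents are not critical and $Y\not\equiv X|_U$, then $Z$ is
$C^\infty$ in $\Om$.
\end{enumerate}
\end{thm}

\begin{rem}\label{r1}
In \cite[Theorem 2]{TE}, $Q$ and $S$ are submanifolds with connected boundary,
neighbourhoods of $K$ and $U^c$ respectively, and
$\Om\cong\partial Q\times\,]0,1[$. That such a pair exists is a purely
topological fact, which Theorem~\ref{th1} does not need. We prove it in
Section~\ref{s:top}, so that this version too follows from Theorem~\ref{th2}.
\end{rem}

For a vector field $A$ and a $1$-form $\theta$ on $M$, write
$\langle A,\theta\rangle=\int_M\theta(A)\,d\mu$. If $A$ is $C^1$, the
divergence theorem gives
\begin{equation}\label{eq:parts}
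\langle A,d\varphi\rangle=-\int_M\varphi\,\dv A\,d\mu,
\qquad\varphi\in C^\infty(M).
\end{equation}
Thus $\dv A=0$ if and only if $\langle A,d\varphi\rangle=0$ for all $\varphi$.
For an orientation preserving diffeomorphism $f$ with $f^*\omega=J\omega$,
define $f_\#A$ by $(f_\#A)(f(x))=Df(x)A(x)/J(x)$. By the change of variables
formula,
\begin{equation}\label{eq:push}
\langle f_\#A,\theta\rangle=\langle A,f^*\theta\rangle .
\end{equation}

\subsection{Conservative localized smoothing}\label{s:moll}

Let $\Om\subset M$ be any open set. Embed $M$ in some $\R^N$. Choose $\tau>0$
so that the points at distance less than $2\tau$ from $M$ form a tubular
neighbourhood, and let $\pi$ be the nearest point projection from it onto $M$.
Take $\delta\in C^\infty(M)$ with $0\le\delta<\tau$ and $\{\delta>0\}=\Om$, and
put
\begin{equation}\label{eq:f}
f_y(x)=\pi\bigl(x+\delta(x)y\bigr),\qquad x\in M,\quad y\in\R^N,\ |y|<2 .
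\end{equation}
We have $f_0=\Id$, and diffeomorphisms form a $C^1$-open set. Hence, after
multiplying $\delta$ by a small constant, every $f_y$ is an orientation
preserving diffeomorphism of $M$. The points of $\Om^c$ are minima of
$\delta$, so $\delta$ and $d\delta$ both vanish there. Consequently
\begin{equation}\label{eq:fix}
f_y(x)=x\ \text{ and }\ Df_y(x)=\Id\quad(x\notin\Om),\qquad f_y(\Om)=\Om .
\end{equation}

For $0<\epsilon\le1$, let $\rho_\epsilon\ge0$ be a smooth function on $\R^N$
with integral $1$, supported in $\{|y|\le\epsilon\}$. For a continuous vector
field $A$, and a smooth function or $1$-form $\theta$, set
\[
R_\epsilon A=\int\rho_\epsilon(y)\,(f_y)_\#A\,dy,\qquad
T_\epsilon\theta=\int\rho_\epsilon(y)\,f_y^*\theta\,dy .
\]
Being an average of smooth changes of variables, $R_\epsilon$ preserves each
class $C^{s,\beta}$ (the routine estimates are in Section~\ref{s:bounds}). By
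\eqref{eq:push}, and because $d$ commutes with pullback,
\begin{equation}\label{eq:dual}
\langle R_\epsilon A,\theta\rangle=\langle A,T_\epsilon\theta\rangle,\qquad
T_\epsilon\,d\varphi=d\,T_\epsilon\varphi .
\end{equation}

\begin{lem}\label{l1}
Fix $0<\epsilon\le1$.

\emph{(a)} $R_\epsilon A=A$ in $\Om^c$. If $A$ is $C^1$ and divergence-free,
so is $R_\epsilon A$.

\emph{(b)} There are linear maps $k(z,x):T_xM\to T_zM$, smooth in
$(z,x)\in M\times\Om$ and zero for $z\notin\Om$, such that for every $1$-form
$\theta$,
\begin{equation}\label{eq:ker}
(T_\epsilon\theta)_x(u)=\int_M\theta_z\bigl(k(z,x)u\bigr)\,d\mu(z),
\qquad x\in\Om,\ u\in T_xM .
\end{equation}

\emph{(c)} $R_\epsilon A$ is $C^\infty$ in $\Om$.
\end{lem}

\begin{proof}
(a) The first claim follows from \eqref{eq:fix}. The second follows from
$\langle R_\epsilon A,d\varphi\rangle=\langle A,dT_\epsilon\varphi\rangle=0$.

(b) With $q=x+\delta(x)y$, the definition of $T_\epsilon$ reads
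\[
(T_\epsilon\theta)_x(u)=\int\rho_\epsilon(y)\,
\theta_{\pi(q)}\Bigl(D\pi(q)\bigl(u+d\delta_x(u)\,y\bigr)\Bigr)\,dy .
\]
As $\delta(x)>0$, we may take $q$ as the variable of integration. Write
$q=z+\nu$, with $z\in M$ and $\nu\perp T_zM$, so that
$dq=j(z,\nu)\,d\nu\,d\mu(z)$ for a smooth function $j$. This gives
\eqref{eq:ker} with
\[
k(z,x)u=\delta(x)^{-N}\int_{\nu\perp T_zM,\ |\nu|<2\tau}\rho_\epsilon(y)\,
D\pi(z+\nu)\bigl(u+d\delta_x(u)\,y\bigr)\,j(z,\nu)\,d\nu,
\]
where now $y=(z+\nu-x)/\delta(x)$. The integrand is smooth. It vanishes unless
$|y|\le1$, and in that case $|\nu|\le|q-x|<\tau$ and $z=f_y(x)$. Hence $k$ is
smooth, and
\begin{equation}\label{eq:supp}
k(z,x)\neq0\ \Longrightarrow\ z=f_y(x)\text{ for some }|y|\le1 .
\end{equation}
In particular $k(z,x)=0$ for $z\notin\Om$, by \eqref{eq:fix}.

(c) Let $E\subset\Om$ be compact. Then
$E'=\{f_y^{-1}(z):z\in E,\ |y|\le1\}$ is a compact subset of $\Om$. If
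$\theta$ is supported in $E$, then $T_\epsilon\theta$ is supported in $E'$.
So \eqref{eq:dual}, \eqref{eq:ker} and Fubini's theorem give
\[
R_\epsilon A(z)=\int_{E'}k(z,x)A(x)\,d\mu(x),\qquad z\in\inte E,
\]
and the right side is smooth in $z$.
\end{proof}

\begin{thm}[Localized smoothing]\label{th3}
Let $\Om\subset M$ be any open set and $X\in\X^{s,\beta}_\mu(M)$. Then
$R_\epsilon X$ belongs to $\X^{s,\beta}_\mu(M)$, is $C^\infty$ in $\Om$, and
equals $X$ in $\Om^c$. If the exponents are not critical,
$\|R_\epsilon X-X\|_{C^{r,\alpha}}\to0$ as $\epsilon\to0$.
\end{thm}

\begin{proof}
Combine Lemma~\ref{l1} with Lemma~\ref{l2}(c),(d) below.
\end{proof}

For $\Om=M$ one recovers Zuppa's density theorem \cite{ZU}.

\subsection{Conservative pasting -- Proofs of Theorems \ref{th1} and \ref{th2}}

(\emph{Preview}). Steps (A) and (B) produce the cut-off field and the paths.
In (C) the paths are mollified, and the fundamental theorem of calculus shows
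that they cancel the divergence of the mollified cut-off field. Step (D)
collects the conclusions.

\begin{proof}[Proof of Theorem \ref{th2}]
Let $W=Y-X|_U$. If $W\equiv0$, take $Z=X$. Assume from now on that
$W\not\equiv0$. We use the operators of Section~\ref{s:moll} for $\Om$, and
$k$ denotes the kernel for $\epsilon=1$. These, as well as the cut-off
function and the paths chosen below, depend only on $Q$ and $S$.

\smallskip
(A) \textsc{Cutting off.} Fix $\xi\in C^\infty(M)$ equal to $1$ near $Q$ and
to $0$ near $S$. Let $w=\xi W$, extended by zero to a $C^{s,\beta}$ field on
$M$. Since $\dv W=0$, the function
\[
h:=\dv w=d\xi(W)
\]
is supported in the compact set $L=\supp d\xi\subset\Om$. Taking $\varphi=1$
in \eqref{eq:parts} gives $\int h\,d\mu=0$.

\smallskip
(B) \textsc{The paths.} Fix $o\in\Om$, and cover $L$ by finitely many closed
coordinate balls contained in $\Om$. Since $\Om$ is connected, $o$ can be
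joined to the centre of each ball by a smooth path in $\Om$. For $p\in L$, let
$\gamma_p:[0,1]\to\Om$ run from $o$ to the centre of the first ball containing
$p$ during $[0,\frac12]$, and then along the radius to $p$. All these paths
lie in one compact set $\varGamma\subset\Om$, their speeds are at most some
constant $\ell$, and $\gamma_p(t)$, $\dot\gamma_p(t)$ are Borel in $(p,t)$.

\smallskip
(C) \textsc{Cancelling the divergence.} Define
\begin{equation}\label{eq:v}
v(z)=\int_Lh(p)\int_0^1k\bigl(z,\gamma_p(t)\bigr)\dot\gamma_p(t)\,dt\,d\mu(p).
\end{equation}
By Lemma~\ref{l1}(b), $v$ is a $C^\infty$ vector field on $M$ that vanishes in
$\Om^c$. For $\varphi\in C^\infty(M)$, formulas \eqref{eq:ker},
\eqref{eq:dual} and \eqref{eq:parts}, together with $\int h\,d\mu=0$, give
\begin{align*}
\langle v,d\varphi\rangle
&=\int_Lh(p)\Bigl(\int_{\gamma_p}dT_1\varphi\Bigr)d\mu(p)
=\int_Lh(p)\bigl(T_1\varphi(p)-T_1\varphi(o)\bigr)\,d\mu(p)\\
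&=\int_Mh\,T_1\varphi\,d\mu
=-\langle w,dT_1\varphi\rangle=-\langle R_1w,d\varphi\rangle .
\end{align*}
Therefore $R_1w+v$ is divergence-free.

\smallskip
(D) \textsc{The pasted field.} If the exponents are not critical, use
Theorem~\ref{th3} to choose $\epsilon>0$ with
\[
\|R_\epsilon X-X\|_{C^{r,\alpha}}\le\|W\|_{C^{r,\alpha};U}.
\]
If they are critical, take $\epsilon=0$ and $R_0=\Id$. Let
\[
Z=R_\epsilon X+R_1w+v\ \in\ \X^{s,\beta}_\mu(M).
\]
In $\Om^c$ we have $Z=X+w$, which gives (1) and (2). When $\epsilon>0$, all
three terms are $C^\infty$ in $\Om$, which gives (4). Differentiating
\eqref{eq:v} under the integral sign,
\[
\|v\|_{C^{r+1}}\le\ell\,\mu(L)\,\sup|h|\,
\sup_{x\in\varGamma,\ |u|\le1}\|k(\cdot,x)u\|_{C^{r+1}}
\le C_0\|W\|_{C^0;U}.
\]
So Lemma~\ref{l2}(a) yields $\|v\|_{C^{r,\alpha}}\le C_1\|W\|_{C^0;U}$.
Lemma~\ref{l2}(b), applied on $S^c\subset U$, and Lemma~\ref{l2}(c) yield
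$\|R_1w\|_{C^{r,\alpha}}\le C_2\|W\|_{C^{r,\alpha};U}$. These constants depend
only on $r$, $Q$ and $S$, and (3) holds with $C=1+C_1+C_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
If $K=\emptyset$, take $V=\emptyset$ and $Z=X$. Otherwise, let
$\chi\in C^\infty(M;[0,1])$ equal $1$ near $K$ and $0$ near $U^c$. The
connected manifold $U\setminus K$ is an increasing union of relatively compact
connected open subsets. One of them, say $\Om$, contains the compact set
$\overline{\{0<\chi<1\}}$. Then
\[
Q=\{\chi=1\}\setminus\Om\qquad\text{and}\qquad S=\{\chi=0\}\setminus\Om
\]
are disjoint compact neighbourhoods of $K$ and $U^c$, and $(Q\cup S)^c=\Om$.
Apply Theorem~\ref{th2} and put $V=\inte Q$. A point where $Z$ agrees with
neither field lies in $\Om$, and there is no such point if $Y\equiv X|_U$,
since then $Z=X$. This proves (4).
\end{proof}

\section{Linear bounds on $C^{r,\alpha}$ norms}\label{s:bounds}

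The estimates used above are the usual ones for products and changes of
variables. We include the proof to show that the constants do not depend on
$\alpha$.

\begin{lem}\label{l2}
Let $\xi$ be a smooth function with compact support in an open set $U$. There
is a constant $C$, depending only on $r$, $\xi$, $U$ and the family $(f_y)$,
such that:

\emph{(a)} $\|A\|_{C^{r,\alpha}}\le C\|A\|_{C^{r+1}}$;

\emph{(b)} $\|\xi A\|_{C^{r,\alpha}}\le C\|A\|_{C^{r,\alpha};U}$;

\emph{(c)} $\|R_\epsilon A\|_{C^{r,\alpha}}\le C\|A\|_{C^{r,\alpha}}$ for
$0<\epsilon\le1$.

\noindent Furthermore,

\emph{(d)} $\|R_\epsilon A-A\|_{C^{r,\alpha}}\to0$ as $\epsilon\to0$, if $A$
is $C^{s,\beta}$ and the exponents are not critical.
\end{lem}

\begin{proof}
Let $0<\eta\le1$. A H\"older quotient $|F(x)-F(x')|/|x-x'|^\alpha$ is at most
$2\eta^{-1}\sup|F|$ when $|x-x'|\ge\eta$. When $|x-x'|<\eta$ and $F$ is $C^1$
along the segment $[x,x']$, it is at most $\sup|DF|$. The images of the charts
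are convex, so (a) follows.

In charts, both $\xi A$ and $(f_y)_\#A$ have the form $a\cdot(A\circ g)$, with
$g=\Id$ or $g=f_y^{-1}$ respectively. Here $a$ and $g$ are smooth, and each of
their derivatives is bounded uniformly for $|y|\le1$. Take $\eta$ so small
that every segment of length less than $\eta$ in a chart has two properties:
it misses $\supp\xi$ or lies in $U$, and each $f_y^{-1}$, $|y|\le1$, sends it
into a single chart. Along such a segment, a derivative of order at most $r$
of $a\cdot(A\circ g)$ is a finite sum of terms
\[
b\cdot(\partial^\sigma A)\circ g,\qquad|\sigma|\le r,
\]
with $b$ smooth and bounded like $a$. Each term, and its H\"older quotient, is
at most a constant times the $C^{r,\alpha}$ norm of $A$. For $|\sigma|<r$ this
follows from the first paragraph. For $|\sigma|=r$ use also
$|g(x)-g(x')|^\alpha\le\varLambda|x-x'|^\alpha$, where $\varLambda\ge1$ is a
Lipschitz bound for $g$. This proves (b) and, after averaging in $y$, (c).

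If $A$ is $C^m$, the derivatives of $(f_y)_\#A$ of order at most $m$ are
jointly continuous in $y$ and the point. Since $(f_0)_\#A=A$, uniform
continuity gives $R_\epsilon A\to A$ in $C^m$. This proves (d) when $\alpha=0$
(take $m=r$) and when $r<s$ (take $m=r+1$ and use (a)). In the remaining case
$r=s$ and $0<\alpha<\beta$. Apply
\[
[F]_\alpha\le(2\sup|F|)^{1-\alpha/\beta}\,[F]_\beta^{\alpha/\beta}
\]
to the derivatives $F$ of order $r$ of $R_\epsilon A-A$. The first factor
tends to zero, and the second is bounded by (c).
\end{proof}

\section{Appendix}

\subsection{Norms of vector fields}\label{s:norms}

Fix a finite atlas $(O_i,\phi_i)$ such that each $\phi_i(O_i)$ is an open ball
and each $\phi_i$ extends to a chart around $\overline{O_i}$. Let $A$ be a
vector field on an open set $U$. Its norm $\|A\|_{C^r;U}$ is the largest of
the suprema, over the sets $\phi_i(O_i\cap U)$, of the partial derivatives of
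order at most $r$ of its components. For $\alpha>0$, the norm
$\|A\|_{C^{r,\alpha};U}$ is the maximum of $\|A\|_{C^r;U}$ and the seminorms
\[
[F]_\alpha=\sup_{x\ne x'}\frac{|F(x)-F(x')|}{|x-x'|^\alpha}
\]
of the derivatives $F$ of order $r$, taken on the same sets. We omit $U$ when
$U=M$. The value $+\infty$ is allowed, and an upper bound by $+\infty$ is
void. These are the norms of \cite[Sections 3.2 and 5.1]{TE}, up to factors
depending only on $n$ and $r$. Lengths of tangent vectors are measured
in $\R^N$.

\subsection{A transition region of product type}\label{s:top}

This section serves only Remark~\ref{r1}. The argument is the tubing
construction of \cite[Lemma 3]{TE}. For collars and tubular neighbourhoods,
see \cite[Chapter 4]{HI}.

\begin{lem}\label{l3}
Let $K\neq\emptyset$ and $U$ be as in Theorem~\ref{th1}. There are disjoint
compact $n$-submanifolds $Q,S$ with smooth, connected, diffeomorphic
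boundaries such that $K\subset\inte Q$, $U^c\subset\inte S$ and $(Q\cup S)^c$
is diffeomorphic to $\partial Q\times\,]0,1[$.
\end{lem}

(If $K$ is empty and $U$ is not, first replace $K$ by a point of $U$.)

\begin{proof}
Consider the compact $n$-submanifolds $P\subset U$ with smooth boundary and
$K\subset\inte P$. One example is $\{\chi\ge c\}$, where $c\in\,]0,1[$ is a
regular value of the function $\chi$ in the proof of Theorem~\ref{th1}. Choose
$P$ with the fewest boundary components. There is at least one, since $M$ is
connected.

Suppose there are at least two. Some path in $U\setminus K$ joins two of them,
and after passing to a subpath we may assume that it meets $\partial P$ only
at its ends. It then lies in one of the two manifolds with boundary
$P\setminus K$ and $U\setminus\inte P$. In that manifold, replace it by a
smooth embedded arc that meets the boundary only at its ends, and does so
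transversally. Remove a thin tubular neighbourhood of the arc from $P$ in the
first case, and add it to $P$ in the second. Then round the corners. All this
takes place in $U\setminus K$. It replaces the two boundary components by
their connected sum, which is connected because $n\ge2$. This contradicts the
choice of $P$.

Hence $\partial P$ is connected. Take a collar
$\zeta:\partial P\times[0,2[\,\to P\setminus K$, and set
$S=M\setminus\inte P$ and $Q=P\setminus\zeta(\partial P\times[0,1[)$.
\end{proof}

\begin{thebibliography}{IMOT}

\bibitem[ADM]{ADM} G. Acosta, R. G. Dur\'an and M. A. Muschietti,
\emph{Solutions of the divergence operator on John domains},
Adv. Math. 206 (2006), 373--401.

\bibitem[AM]{AM} A. Arbieto and C. Matheus,
\emph{A pasting lemma and some applications for conservative systems},
Ergodic Theory Dynam. Systems 27 (2007), 1399--1417.

\bibitem[BO]{BO} M. E. Bogovski\u{\i},
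\emph{Solution of the first boundary value problem for the equation of
continuity of an incompressible medium},
Soviet Math. Dokl. 20 (1979), 1094--1098.

\bibitem[CM]{CM} M. Costabel and A. McIntosh,
\emph{On Bogovski\u{\i} and regularized Poincar\'e integral operators for de
Rham complexes on Lipschitz domains}, Math. Z. 265 (2010), 297--320.

\bibitem[CDK]{CDK} G. Csat\'o, B. Dacorogna and O. Kneuss,
\emph{The Pullback Equation for Differential Forms}, Birkh\"auser, 2012.

\bibitem[DE]{DE} E. Delay,
\emph{Smooth compactly supported solutions of some underdetermined elliptic
PDE, with gluing applications}, arXiv:1003.0535.

\bibitem[DR]{DR} G. de Rham, \emph{Differentiable Manifolds}, Springer, 1984.

\bibitem[GP]{GP} V. Guillemin and A. Pollack, \emph{Differential Topology},
Prentice-Hall, 1974.

\bibitem[HPR]{HPR} M. Hinterm\"uller, K. Papafitsoros and C. N. Rautenberg,
\emph{Variable step mollifiers and applications}, arXiv:1910.02751.

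\bibitem[HI]{HI} M. W. Hirsch, \emph{Differential Topology}, Springer, 1976.

\bibitem[IMOT]{IMOT} P. Isett, Y. Mao, S.-J. Oh and Z. Tao,
\emph{Integral formulas for under/overdetermined differential operators via
recovery on curves and the finite-dimensional cokernel condition I: General
theory}, arXiv:2509.04617.

\bibitem[LI]{LI} M. W. Licht,
\emph{Smoothed projections over manifolds in finite element exterior
calculus}, arXiv:2310.14276.

\bibitem[MO]{MO} J. Moser, \emph{On the volume elements on a manifold},
Trans. Amer. Math. Soc. 120 (1965), 286--294.

\bibitem[TE]{TE} P. Teixeira, \emph{On the conservative pasting lemma},
arXiv:1611.01694.

\bibitem[ZU]{ZU} C. Zuppa,
\emph{R\'egularisation $C^\infty$ des champs vectoriels qui pr\'eservent
l'\'el\'ement de volume}, Bol. Soc. Brasil. Mat. 10 (1979), 51--56.

\end{thebibliography}

\end{document}
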